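# Exact and Stable Inverse Covariance Estimation from Quadratic Sampling in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The graph of a Gaussian model is recorded in its inverse covariance (precision) matrix. A quadratic sketch measures the covariance matrix, which is typically dense and of full rank. Chen, Chi and Goldsmith asked whether a sparse precision matrix can nevertheless be recovered from such a sketch. The guarantees obtained since then rely on a decoder with no known efficient implementation. We show that a sequence of convex programs recovers, exactly and simultaneously, all well-conditioned $n\times n$ precision matrices with $k$ nonzero entries from $O(k\log n)$ sub-Gaussian quadratic measurements. It tolerates adversarial noise and approximate sparsity, and it requires no assumption on the graph.

We also determine the cost of the condition number $\kappa$, up to logarithmic factors. Approximately sparse matrices need $\kappa^4k$ measurements for universal recovery and $\kappa^2k$ for recovery of a fixed matrix. For graphs of bounded degree, a new online algorithm needs only $\kappa n$. Under the planted clique conjecture, no polynomial-time method is stable with fewer when $\kappa=n^\alpha$ and $0<\alpha<1/3$, although about $n$ measurements suffice for exhaustive search.

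## I. Introduction

In many high-dimensional data sets, the simple object is the inverse of the covariance matrix. For a Gaussian vector with covariance $\Sigma$, the precision matrix $\Theta=\Sigma^{-1}$ vanishes at $(p,q)$ exactly when variables $p$ and $q$ are independent given the others. Its nonzero off-diagonal entries are the edges of the graphical model. We consider two structures.

- *Sparsity:* $\Theta$ has $k$ nonzero entries, or is close to such a matrix. Hubs of any size are allowed, as in models of gene regulation.
- *Bounded degree:* each column of $\Theta$ has at most $d$ nonzero entries. Spatial fields and free fields on sparse networks are examples. They are often badly conditioned.

Our goal is to estimate $\Theta$ and $\Sigma$ from the quadratic measurements
$$y_i=a_i^\top\Sigma a_i+\eta_i,\qquad i=1,\dots,m,\tag{1}$$
where $a_i\in\mathbb R^n$ are known random vectors and $\eta_i$ is noise.

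### A. Motivation

*1) Graphical models from sketched streams.* Averaging $(a_i^\top x)^2$ over a stream of data vectors $x$ produces (1) with $m$ counters [1]. Energy detectors return data of the same form. One would like to read off the graph when $m$ is close to its size.

*2) Structure hidden by inversion.* The theory in [1] requires $\Sigma$ itself to be sparse or of low rank. A connected graph generically gives neither. The measurements are nonlinear in the sparse matrix $\Theta$, and fitting them is a nonconvex problem. Whether recovery is possible is the first open question in [1].

### B. Contributions

First, we answer this question with a tractable algorithm. Its guarantee is exact, universal and stable (Theorem 1). A variant with sample splitting needs fewer measurements for a fixed matrix (Theorem 2). Both sample complexities are optimal for approximately sparse matrices up to logarithmic factors, including their dependence on $\kappa$ (Theorem 4).

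Second, we give a different algorithm for bounded degree whose sample complexity is linear in $\kappa$ (Theorem 3). It learns the equation $\Sigma\Theta=I$ online while using that equation to correct a dense estimate of $\Sigma$.

Third, we show that this remaining factor $\kappa$ is a computational cost. Exhaustive search avoids it (Proposition 1). Polynomial-time algorithms cannot, unless planted cliques can be found efficiently (Theorem 5).

### C. Related Work

Quadratic sampling is well understood when $\Sigma$ is sparse or of low rank [1], [3]–[5]. The closest work to ours is by Vayer, Lasalle, Gribonval and Gonçalves [2]. They prove that $C(\kappa)k\log n$ Gaussian or spherical measurements determine a sparse precision matrix stably, through a decoder that searches a nonconvex set. They also propose alternating a gradient step with the graphical lasso [6], and support this by experiments. Our first algorithm is a clipped and constrained version of their iteration.

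With full samples, the graphical lasso was analyzed in [7], and Lemma 1 uses the same basic inequality. Graphs of small treewidth can be learned from adaptive queries to entries of $\Sigma$ [8]. Replacing a nonconvex fit by a monotone equation is familiar from generalized linear models [9], and truncated gradients from phase retrieval [10].

Our online algorithm uses exponential weighting [11] and Catoni's influence function [12]. The hardness proof follows the approach of [13] and uses the Gaussianization device of [14], [15]. A computational cost of conditioning in sparse linear regression was shown in [16].

### D. Organization

Section II states the results. Section III analyzes the convex programs, Section IV the online algorithm, and Section V the reduction from planted clique. Section VI lists what remains open. Supporting proofs are in the appendices.

### E. Notations

We write $\|X\|$, $\|X\|_F$, $\|X\|_1$ and $\|X\|_\infty$ for the spectral, Frobenius, entrywise $\ell_1$ and entrywise maximum norms. The matrix $X_{[k]}$ keeps the $k$ largest entries of $X$ in magnitude. Set
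$$\zeta_k(X)=\frac{\|X-X_{[k]}\|_1}{\sqrt k},\qquad \mathcal K=\{X\in\mathbb R^{n\times n}:\|X\|_F\le1,\ \|X\|_1\le\sqrt k\}.$$
The Gaussian width of a set is $w(\mathcal T)=\mathbb E\sup_{X\in\mathcal T}\langle G,X\rangle$, where $G$ has independent standard normal entries. The number $[u]_\tau$ is $u$ clipped to $[-\tau,\tau]$. Constants $c,C>0$ depend only on the distribution of the sensing entries and may change between lines.

## II. Recovery Algorithms and Their Performance Guarantees

We use the sampling model of [1]. The entries of the $a_i$ are i.i.d. sub-Gaussian with mean $0$, variance $1$ and fourth moment $\mu_4>1$. Bounds on the spectrum are assumed known. After scaling,
$$\Theta\in\mathcal C:=\{M=M^\top:\kappa^{-1}I\preceq M\preceq I\}.$$
The sparsity counts the diagonal, so $n\le k\le n^2$.

As in [1], we pair the measurements. For $i\le\bar m:=\lfloor m/2\rfloor$, let
$$B_i=a_{2i-1}a_{2i-1}^\top-a_{2i}a_{2i}^\top,\qquad z_i=y_{2i-1}-y_{2i}.$$
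Obtain $\tilde B_i$ from $B_i$ by dividing its off-diagonal entries by $4$ and its diagonal entries by $2(\mu_4-1)$.

Noise is either arbitrary or *random of level $\sigma$*. The latter means that the pairs $(a_i,\eta_i)$ are independent, $\mathbb E[\eta_i\mid a_i]=0$ and $\mathbb E\eta_i^4\le\sigma^4$. For example, if each counter averages its own $N$ independent Gaussian data vectors, then $\sigma=O(\operatorname{Tr}\Sigma/\sqrt N)$. For a target accuracy $0<\epsilon\le\kappa\sqrt n$, put
$$J=\lceil\log_2(2\kappa\sqrt n/\epsilon)\rceil .$$

### A. Universal Recovery of Sparse Precision Matrices

For a closed convex set $\mathcal D\subseteq\mathcal C$, define the constrained graphical lasso
$$\mathrm{GL}(S,\nu,\mathcal D)=\arg\min_{M\in\mathcal D}\ \langle S,M\rangle-\log\det M+\frac{2\nu}{\sqrt k}\|M\|_1 .$$
Let $\Theta_0=I$, $r_t=n2^{-t}$ and $\tau=C\log(2\kappa)$, and iterate
$$\begin{aligned}
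S_t&=\Theta_t^{-1}+\frac1{\bar m}\sum_{i=1}^{\bar m}\big[z_i-\langle B_i,\Theta_t^{-1}\rangle\big]_{\tau\kappa^2r_t}\tilde B_i,\\
\Theta_{t+1}&=\mathrm{GL}\big(S_t,\ r_t/22,\ \{M\in\mathcal C:\|M-\Theta_t\|_F\le r_t\}\big).
\end{aligned}\tag{2}$$

**Theorem 1.** *Suppose that $m\ge C\kappa^4k\log(\kappa n)\log^2(2\kappa)$. With probability at least $1-2\exp\big(-cm/(\kappa\log 2\kappa)^4\big)$, the iterates (2) satisfy*
$$\|\Theta_t-\Theta\|_F\le n2^{-t}+C\,\frac{\|\Theta-\Theta_{[k]}\|_1}{\sqrt k}+C\log(2\kappa)\frac{\|\eta\|_1}{m}$$
*simultaneously for all $\Theta\in\mathcal C$, all $\eta\in\mathbb R^m$ and all $t\ge0$.*

This has three consequences.

1. **Exact and universal recovery.** For bounded $\kappa$, one draw of $O(k\log n)$ vectors recovers every $k$-sparse precision matrix from noiseless data. No degree bound, incoherence condition or minimum edge strength is needed.
2. **Stability without tuning.** The algorithm knows neither the noise level nor the distance to sparsity.
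3. **Polynomial time.** The first error term falls below $\epsilon$ after $O(\log(n/\epsilon))$ convex programs. The constants in Lemma 1 have slack, so these programs may be solved approximately.

### B. Recovery of a Fixed Sparse Precision Matrix

Using fresh measurements in each iteration halves the exponent of $\kappa$.

**Theorem 2.** *Fix $\Theta\in\mathcal C$ with $\zeta_k(\Theta)\le\epsilon$, and let the noise be random of level $\sigma$. Suppose that*
$$m\ge Ck\log n\,\big(\kappa^2J+\sigma^2/\epsilon^2\big).$$
*With probability at least $1-J/n^2$, a sequence of $J$ convex programs returns $\hat\Theta$ with $\|\hat\Theta-\Theta\|_F\le11\epsilon$ and $\|\hat\Theta^{-1}-\Sigma\|_F\le6\kappa\epsilon$.*

Once $m\ge C\kappa^2Jk\log n$, the noise contributes $O(\sigma\sqrt{k\log n/m})$ to the error in $\Theta$. This is the rate of sparse linear regression, with no factor of $\kappa$.

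### C. Recovery of Bounded-Degree Models

**Theorem 3.** *Fix $\Theta\in\mathcal C$ with at most $d$ nonzero entries per column, and let the noise be random of level $\sigma$. Suppose that*
$$m\ge C\kappa\,dn\log(\kappa n)\,\big(J+\sigma^2/\epsilon^2\big).$$
*The algorithm of Section IV uses $m(\kappa n)^{O(d)}$ operations. With probability at least $1-J/n^2$, it returns $\hat\Sigma$ with*
$$\|\hat\Sigma^{-1}-\Theta\|_F\le\|\hat\Sigma-\Sigma\|_F\le\epsilon .$$

1. **Exact graph recovery.** Thresholding $\hat\Sigma^{-1}$ finds the graph once $\epsilon$ is below half the smallest edge weight. Without noise, that weight enters $m$ only logarithmically.
2. **Ill-conditioned models.** For fixed $d$ and $\epsilon\ge\max(\sigma,n^{-O(1)})$, the sketch has size $o(n^2)$ up to $\kappa=n/\log^3n$.

### D. Fundamental Limits

The exponents in Theorems 1 and 2 cannot be improved by any decoder.

**Theorem 4.** *Let $n$ be large, $\kappa\ge4$, $2n\le k\le n^2/4$, $m\le cn^2/\log^2n$, $\eta=0$ and $C_1\ge1$.*

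*(a) If $m\le c\kappa^4k/C_1^2$, then with probability at least $0.9$ no decoder achieves $\|\hat\Theta-\Theta\|_F\le C_1\zeta_k(\Theta)$ for all $\Theta\in\mathcal C$.*

*(b) If $m\le c\kappa^2k/(C_1\log^2n)$, there is an $\epsilon\ge(\kappa n)^{-C}$ with the following property. For every decoder, some $\Theta\in\mathcal C$ with $\zeta_k(\Theta)\le\epsilon$ has $\|\hat\Theta-\Theta\|_F>C_1\epsilon$ with probability at least $1/2$.*

For exactly sparse matrices, conditioning costs almost no information. The following benchmark is in the spirit of [2].

**Proposition 1.** *Fix a $k$-sparse $\Theta\in\mathcal C$, and let the noise be random of level $\sigma$. If $m\ge Ck(J+\log(\kappa n))(1+\sigma^2/\epsilon^2)$, exhaustive search achieves $\|\hat\Sigma-\Sigma\|_F\le\epsilon$ with probability at least $1-1/n$.*

The gap between Proposition 1 and Theorem 3 is unavoidable under a standard assumption [13], [17].

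**Planted clique conjecture.** Let $\delta>0$ and $s=s(N)\le N^{1/2-\delta}$. Plant a clique on a uniformly random set of $s$ vertices of $G(N,1/2)$. No randomized polynomial-time algorithm outputs that set with probability at least $1/2$ for all large $N$.

As is customary in such reductions, algorithms may use real arithmetic and may sample Gaussian variables and sensing vectors. The parameters are efficiently computable functions of $n$.

**Theorem 5.** *Assume the planted clique conjecture. Fix $0<\alpha<1/3$, and let $\kappa=n^\alpha$ and $\epsilon=\sqrt{\kappa n}/20$. Let the noise be independent $\mathcal N(0,\sigma^2)$ with $\epsilon/\log n\le\sigma\le n^{O(1)}$. Suppose that*
$$m\le\frac{\kappa n}{\log^9n}\cdot\frac{\sigma^2}{\epsilon^2}.$$
*Then no polynomial-time estimator achieves $\|\hat\Sigma-\Sigma\|_F\le\epsilon$ with probability $2/3$ for all large $n$ and all $\Theta\in\mathcal C$ whose graph has maximum degree three.*

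Call an estimator *stable* if $\|\hat\Sigma-\Sigma\|_F=O(\sigma)$ whenever $n^{-O(1)}\le\sigma\le n^{O(1)}$. In the range of Theorem 5, stable estimation of bounded-degree models takes $\kappa n$ measurements in polynomial time and only $n$ in unlimited time, up to logarithms.

**Table I.** Sample complexities, up to logarithmic factors.

| Structure | Guarantee | Measurements | Lower bound |
|---|---|---|---|
| approximately $k$-sparse | universal | $\kappa^4k$ | all decoders |
| approximately $k$-sparse | fixed matrix | $\kappa^2k$ | all decoders |
| bounded degree | fixed matrix, stable | $\kappa n$ | polynomial time, conditional |
| exactly $k$-sparse | exhaustive search | $k$ | parameter count |

## III. Approximate Linearization for Sparse Precision Matrices

### A. Monotonicity of Inversion

For $M,\Theta\in\mathcal C$, put $\Delta=M-\Theta$ and $E=\Theta^{-1}-M^{-1}=\Theta^{-1}\Delta M^{-1}$. Then $\langle E,\Delta\rangle=\|\Theta^{-1/2}\Delta M^{-1/2}\|_F^2$. Hence
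$$\langle E,\Delta\rangle\ge\max\{\|\Delta\|_F^2,\ \kappa^{-2}\|E\|_F^2\},\qquad \|\Delta\|_F\le\|E\|_F\le\kappa^2\|\Delta\|_F.\tag{3}$$
The dense error $E$ is thus correlated with the nearly sparse matrix $\Delta$. As a result, the graphical lasso only needs an input that is accurate against sparse test matrices.

**Lemma 1.** *Suppose that $\Theta\in\mathcal D$, $\zeta_k(\Theta)\le\nu$, and $|\langle S-\Sigma,X\rangle|\le\nu$ for all symmetric $X\in\mathcal K$. Then $\hat\Theta=\mathrm{GL}(S,\nu,\mathcal D)$ satisfies $\hat\Theta-\Theta\in11\nu\mathcal K$ and $\|\hat\Theta^{-1}-\Sigma\|_F\le6\kappa\nu$.*

*Proof.* See Appendix B. ∎

### B. Linearization of Clipped Measurements

For symmetric $X$, the variance of $a_i^\top Xa_i$ is $2\sum_{p\ne q}X_{pq}^2+(\mu_4-1)\sum_pX_{pp}^2$. Polarization and the Hanson–Wright inequality [18] give, for symmetric $X$ and arbitrary $U$,
$$\mathbb E[\langle B_i,X\rangle\tilde B_i]=X,\qquad \|\langle B_i,U\rangle\|_{\psi_1}+\|\langle\tilde B_i,U\rangle\|_{\psi_1}\le C\|U\|_F.\tag{4}$$
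Here $\psi_1$ denotes the sub-exponential norm. After clipping, the first identity holds uniformly for empirical averages.

**Proposition 2.** *Let $\mathcal E$ be a set of symmetric matrices of Frobenius norm at most one. Let $0<\delta\le1/2$, $\tau\ge C\log(1/\delta)$ and $\bar m\ge C\tau^2\delta^{-2}(w(\mathcal E)^2+k\log n)$. With probability at least $1-2\exp(-c\delta^2\bar m/\tau^4)$,*
$$\Big|\frac1{\bar m}\sum_i[\langle B_i,E\rangle+\xi_i]_\tau\langle\tilde B_i,X\rangle-\langle E,X\rangle\Big|\le\delta+\frac{\tau\|\xi\|_1}{\bar m}$$
*for all $E\in\mathcal E$, all symmetric $X\in\mathcal K$ and all $\xi\in\mathbb R^{\bar m}$.*

*Proof.* See Appendix C. ∎

**Lemma 2.** *Let $\mathcal E$ consist of all matrices $(\Theta^{-1}-M^{-1})/(\kappa^2r)$ with $r\in\{r_0,r_1,\dots\}$, $\Theta,M\in\mathcal C$, $\zeta_k(\Theta)\le r$ and $M-\Theta\in r\mathcal K$. Then $\mathcal E$ lies in the Frobenius unit ball, and $w(\mathcal E)^2\le Ck\log(\kappa n)$.*

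*Proof.* See Appendix D. ∎

### C. Proof of Theorems 1 and 2

*Proof of Theorem 1.* Work on the event of Proposition 2, with $\mathcal E$ from Lemma 2 and $\delta=1/(44\kappa^2)$. Put $r_*=44(\zeta_k(\Theta)+\tau\|\eta\|_1/\bar m)$. Since $\|I-\Theta\|_F\le\sqrt n$ and $k\ge n$, we have $\Theta_0-\Theta\in r_0\mathcal K$.

Suppose that $\Theta_t-\Theta\in r_t\mathcal K$ and $r_t\ge r_*$. Apply Proposition 2 with
$$E=\frac{\Sigma-\Theta_t^{-1}}{\kappa^2r_t}\in\mathcal E,\qquad \xi_i=\frac{\eta_{2i-1}-\eta_{2i}}{\kappa^2r_t}.$$
For symmetric $X\in\mathcal K$, it gives
$$|\langle S_t-\Sigma,X\rangle|\le r_t/44+\tau\|\eta\|_1/\bar m\le r_t/22 .$$
The matrix $\Theta$ is feasible in (2), so Lemma 1 yields $\Theta_{t+1}-\Theta\in r_{t+1}\mathcal K$.

Thus $\|\Theta_t-\Theta\|_F\le r_t$ up to and including the first index $t_*$ with $r_{t_*}<r_*$, if there is one. The later iterates move by at most $2r_{t_*}$ in total. Hence $\|\Theta_t-\Theta\|_F\le\max(r_t,3r_*)$ for all $t$. ∎

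For random noise and a fixed symmetric $W$, define $G_i(W)=(\langle B_i,W\rangle-z_i)\tilde B_i$. By (4) and Cauchy–Schwarz, for every $U$,
$$\mathbb E\,G_i(W)=W-\Sigma,\qquad \mathbb E\langle G_i(W),U\rangle^2\le C\big(\|W-\Sigma\|_F^2+\sigma^2\big)\|U\|_F^2.\tag{5}$$

*Proof of Theorem 2.* Let $\nu_j=2^{J-j}\epsilon$ for $j=1,\dots,J$. Stage $j$ starts from a matrix $W$ with $\|W-\Sigma\|_F\le12\kappa\nu_j$. The choice $W=I$ works for $j=1$.

Take $\lceil32\log n\rceil$ fresh groups, each of $\lceil Ck(\kappa^2+\sigma^2/\nu_j^2)\rceil$ pairs. Let $\hat G$ be the entrywise median of the group means of $G_i(W)$, and put $S=W-\hat G$. By (5) and the median-of-means bound (T5) of Appendix A, $\|S-\Sigma\|_\infty\le\nu_j/\sqrt k$ with probability at least $1-n^{-2}$.

Lemma 1 then applies to $\hat\Theta=\mathrm{GL}(S,\nu_j,\mathcal C)$. The new matrix $W=\hat\Theta^{-1}$ has error at most $6\kappa\nu_j$, as the next stage requires. The last stage gives both bounds. Summing the group sizes gives the sample complexity. ∎

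## IV. Online Correction for Bounded-Degree Models

The exponent two in Theorem 2 arises because $E$ and $\Delta$ in (3) differ by two matrix factors. We now use an identity with only one. For any symmetric estimate $W$ with error $E=W-\Sigma$,
$$W\Theta-I=E\Theta,\qquad \langle E\Theta,E\rangle\ge\max\{\|E\Theta\|_F^2,\ \kappa^{-1}\|E\|_F^2\}.\tag{6}$$
Column $j$ of $W\Theta-I$ equals $W\theta-e_j$ for a $d$-sparse vector $\theta$, and the same $\theta$ works for every $W$. An online learner can therefore find a descent direction while $W$ moves. It pays for learning $\theta$ only once each time the error is halved.

### A. Construction of One Stage

Let $\mathcal W=\{W=W^\top:I\preceq W\preceq\kappa I\}$. A stage receives $W_0\in\mathcal W$ and a radius $\rho$. For a small constant $c_0\le1/2$, set
$$h=\frac{\rho}{300\kappa^2n},\qquad \gamma=\frac{c_0}{\rho^2+\sigma^2},\qquad \Lambda=d\log(1201\kappa^2n^2)+2\log(2n^3),$$
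$$\beta=\frac{\gamma\rho^2}{n\Lambda},\qquad T=\Big\lceil\frac{24\kappa}{\beta}\Big\rceil,\qquad \phi(x)=\operatorname{sign}(x)\log\Big(1+|x|+\frac{x^2}2\Big).$$
The candidates for column $j$ are
$$\mathcal N_j=\{\theta\in h\mathbb Z^n:\ \theta\text{ is }d\text{-sparse},\ \|\theta-W_0^{-1}e_j\|_\infty\le2\rho\}.$$
There are at most $(1201\kappa^2n^2)^d$ of them, and each starts with weight one. For $t=0,\dots,T-1$, do the following.

1. For each $j$ and $\theta\in\mathcal N_j$, let $f_{t,j}(\theta)$ be the projection of $W_t\theta-e_j$ onto the centered Euclidean ball of radius $2\rho$. Let $\bar f_{t,j}$ be the weighted average of these vectors. Let $\bar F_t$ have columns $\bar f_{t,j}$.
2. Use a fresh pair $i$ to form $G^{(t)}=G_i(W_t)$. Multiply the weight of $\theta\in\mathcal N_j$ by $\exp\phi(x_{t,j}(\theta))$, where
$$x_{t,j}(\theta)=\gamma\big(\|G^{(t)}e_j-\bar f_{t,j}\|_2^2-\|G^{(t)}e_j-f_{t,j}(\theta)\|_2^2\big).$$
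3. Let $W_{t+1}$ be the Frobenius projection of $W_t-\beta\bar F_t$ onto $\mathcal W$.

The stage returns $\bar W=T^{-1}\sum_{t<T}W_t$.

**Lemma 3.** *Under the assumptions of Theorem 3 on $\Theta$ and the noise, suppose that $\|W_0-\Sigma\|_F\le\rho$. Then $\|\bar W-\Sigma\|_F\le\rho/2$ with probability at least $1-n^{-2}$.*

*Proof.* See Appendix E. ∎

### B. Proof of Theorem 3

Start from $W_0=I$ and run $J$ stages with radii $2^J\epsilon,2^{J-1}\epsilon,\dots,2\epsilon$. Each stage starts from the previous output. By Lemma 3, the final error is at most $\epsilon$ with probability at least $1-J/n^2$. The bound on $\hat\Sigma^{-1}$ follows from (3).

A stage uses $T\le C\kappa dn\log(\kappa n)(1+\sigma^2/\rho^2)$ pairs, and summing over the radii gives the stated $m$. Each step costs $(\kappa n)^{O(d)}$ operations. ∎

*Remark 1.* The proofs of Theorems 2 and 3 use the measurements only through (5). They apply to any sensing scheme with these two moment properties.

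## V. The Computational Cost of Conditioning

### A. A Sparse Graph Whose Covariance Imitates a Clique

**Lemma 4.** *Let $s=\ell2^\ell$ with $\ell\ge3$. There is a 3-regular graph on $s$ vertices whose Laplacian $L$ satisfies*
$$(L+I/s)^{-1}=\mathbf 1\mathbf 1^\top+Q,$$
*where $Q$ has constant diagonal and rows of $\ell_1$ norm at most $b=C\log^3s$. If $0<\mu\le1/b$ and $\pi$ is a uniformly random permutation, then*
$$\mathbb E\exp\Big(\mu^2\sum_{q<p}Q_{pq}Q_{\pi(p)\pi(q)}\Big)\le\exp\big(2\mu^2b^2(1+\log s)\big).\tag{7}$$

*Proof.* See Appendix F. ∎

### B. Proof of Theorem 5

Suppose that such an estimator exists. Choose $\delta\in(0,1/2)$ with $4/(1-2\delta)<1+1/\alpha$. Given $N$, let $s$ be the largest number of the form $\ell2^\ell$ not exceeding $N^{1/2-\delta}$, and let $n=\lceil(7s)^{1/\alpha}\rceil$. For large $N$,
$$7s\le\kappa\le8s,\qquad N^2\le(\kappa n)^{1-c'},\qquad N\le n/2,$$
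where $c'>0$ depends on $\alpha$ and $\delta$. Put $\mu=\log^{-4}n$. We show how to find a planted $s$-clique in $G(N,1/2)$.

*1) The precision matrix.* Embed the input vertices at random as a set $V\subset[n]$, and let $S\subset V$ be the clique. Let $K=\lfloor n/(2s)\rfloor$. Place $K-1$ disjoint random copies of the graph of Lemma 4 in $[n]\setminus V$. For the analysis only, place one more copy on $S$, with a uniformly random labeling $\pi$. The law of the $K$ labeled copies is invariant under permutations of $[n]$. It is therefore uniform, and the copies are exchangeable.

Let $\Theta$ equal $(L+I/s)/7$ on each copy. Give each remaining vertex no edges and variance $7(1+Q_{11})$. Since $\|L\|\le6$, we have $\Theta\in\mathcal C$. The diagonal of $\Sigma$ is constant. Hence $\Sigma=\Sigma_0+7P$, where $\Sigma_0$ is known, $P_{pq}=1+Q_{\pi(p)\pi(q)}$ for distinct $p,q\in S$, and $P$ vanishes elsewhere.

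*2) Gaussianization.* Let $\varphi$ be the standard normal density. Form a symmetric matrix $Y$, with zero diagonal and support in $V\times V$, as follows. On each edge, draw an entry from $\mathcal N(\mu,1)$. On each non-edge, draw from the density proportional to $(2\varphi(x)-\varphi(x-\mu))_+$, using rejection sampling.

The discarded negative part lies in $x>(\log2)/\mu$ and has mass at most $e^{-c/\mu^2}$. Up to total variation $o(1)$, therefore,
$$Y_{pq}=\mu\mathbf 1_{\{p,q\in S\}}+g_{pq},\qquad p<q,\quad p,q\in V,$$
with independent standard normal $g_{pq}$.

Given $S$, compare this law with the mixture over $\pi$ of $Y_{pq}=\mu P_{pq}+g_{pq}$. One plus the chi-squared divergence of the mixture equals the left side of (7). This is $1+o(1)$, because $\mu^2b^2\log s=O(1/\log n)$. At a further cost of $o(1)$, we may assume $Y_{pq}=\mu P_{pq}+g_{pq}$.

*3) Simulating the measurements.* Draw the sensing vectors, and let $H$ have rows $(a_{ip}a_{iq})_{p<q,\ p,q\in V}$. These rows are independent and isotropic. With probability $1-me^{-cN}$, all their squared norms are at most $2N^2$. Apply the matrix Chernoff bound (T4) to the rows, set to zero when they exceed that level. With probability $1-o(1)$,
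$$\|H\|^2\le C(m+N^2\log n)=o(\sigma^2\mu^2).$$
On this event, draw $\eta'\sim\mathcal N\big(0,\sigma^2I-(14/\mu)^2HH^\top\big)$ and set
$$y_i=a_i^\top(\Sigma_0+7Y/\mu)a_i+\eta_i'=a_i^\top\Sigma a_i+(14/\mu)(Hg)_i+\eta'_i .$$
Given the sensing vectors and $\Theta$, the total noise is exactly $\mathcal N(0,\sigma^2I)$. Run the estimator on these data.

*4) Finding the clique.* We calculate in the exact model (1), which changes probabilities by $o(1)$. With probability at least $2/3$, $\|\hat\Sigma-\Sigma\|_F\le\epsilon$. Given $\Theta$ and $\hat\Sigma$, exchangeability makes a random vertex $p\in S$ uniform among $Ks\ge n/3$ vertices. By Markov's inequality, with overall probability at least $0.6$, row $p$ has squared error at most $30\epsilon^2/n\le0.6s$.

Row $p$ of $\Sigma$ vanishes outside $S$ and is at least $6$ on all but $7b$ vertices of $S$. So the set $T_p=\{q\in V:\hat\Sigma_{pq}>3\}$ differs from $S$ in at most $0.6s/9+7b\le s/10$ vertices.

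With probability $1-o(1)$, every input vertex outside $S$ has at most $0.6s$ neighbors in $S$. Then $S$ is exactly the set of vertices with at least $0.8s$ neighbors in $T_p$. It is also the only $s$-clique with probability $1-o(1)$, since another would contain a clique of size $0.4s$ outside $S$. Trying every $p$ thus finds $S$ with probability at least $0.6-o(1)$, which contradicts the conjecture. ∎

## VI. Conclusions and Future Work

Sparse graphical models can be recovered efficiently from quadratic sketches of nearly minimal size. For bounded degree, stable recovery in polynomial time costs one extra factor of the condition number. Three questions remain open.

- For exactly sparse graphs of unbounded degree, our results place the polynomial-time exponent of $\kappa$ only between one and two.
- Theorem 5 needs noise and $\kappa<n^{1/3}$. It does not exclude a method that uses fewer noiseless measurements.
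- Theorem 3 concerns a fixed matrix, and its sample size grows with $\log(1/\epsilon)$. A universal, exact version at the same rate would be of interest.

## Appendix A. Standard Tools

We use the following facts from [18]–[20].

**(T1)** If two indexed families satisfy $\|E_u-E_{u'}\|_F\le A\|D_u-D_{u'}\|_F$, then $w(\{E_u\})\le A\,w(\{D_u\})$ (Sudakov–Fernique). The width of a union of $N$ subsets of the unit ball exceeds their largest width by at most $\sqrt{2\log N}$. Also $w(\mathcal K)\le\sqrt k\,\mathbb E\|G\|_\infty\le C\sqrt{k\log n}$.

**(T2)** A centered process with sub-Gaussian increments $\|Y_X-Y_{X'}\|_{\psi_2}\le A\|X-X'\|_F$ satisfies $\mathbb E\sup_{X\in\mathcal T}Y_X\le CA\,w(\mathcal T)$ (Talagrand).

**(T3)** Let $\varepsilon_i$ be independent random signs, and let $f$ be $A$-Lipschitz with $f(0)=0$. Then $\mathbb E\sup_u|\sum_i\varepsilon_if(u_i)|\le2A\,\mathbb E\sup_u|\sum_i\varepsilon_iu_i|$ over any set of vectors $u$ (contraction).

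**(T4)** Let $Y_i$ be independent positive semidefinite $D\times D$ matrices of norm at most $A$. With probability at least $1-p$, $\|\sum_iY_i\|\le C(\|\sum_i\mathbb EY_i\|+A\log(D/p))$ (matrix Chernoff).

**(T5)** Take independent variables with a common mean and variances at most $A^2$. The median of $\lceil8\log(1/p)\rceil$ means of groups of size $b$ is within $2A/\sqrt b$ of that mean with probability at least $1-p$. This follows from the Chebyshev and Hoeffding inequalities.

## Appendix B. Proof of Lemma 1

Put $\Delta=\hat\Theta-\Theta$, $E=\Sigma-\hat\Theta^{-1}$, $f=\|\Delta\|_F$ and $g=\|\Delta\|_1/\sqrt k$. First-order optimality gives
$$\langle S-\hat\Theta^{-1},\Delta\rangle\le\frac{2\nu}{\sqrt k}\big(\|\Theta\|_1-\|\hat\Theta\|_1\big).$$
Splitting the entries along the support of $\Theta_{[k]}$ shows that $\|\Theta\|_1-\|\hat\Theta\|_1\le\sqrt k(2f-g+2\nu)$. The hypothesis gives $|\langle S-\Sigma,\Delta\rangle|\le\nu(f+g)$. Therefore
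$$\langle E,\Delta\rangle+\nu g\le5\nu f+4\nu^2 .$$
Since $\langle E,\Delta\rangle\ge f^2$, we obtain $f\le5.8\nu$, $g\le10.25\nu$ and $\langle E,\Delta\rangle\le33\nu^2$. The bound on $\|E\|_F$ follows from (3). ∎

## Appendix C. Proof of Proposition 2

*The linear process.* We first show that, for any subset $\mathcal T$ of the unit ball and any $\bar m\ge n$,
$$\mathbb E\sup_{X\in\mathcal T}\Big|\sum_i\varepsilon_i\langle B_i,X\rangle\Big|\le C\sqrt{\bar m}\,\big(w(\mathcal T)+\sqrt n\big).\tag{8}$$
Each $B_i$ has a symmetric distribution, so we may drop the signs. By (T1), replacing $\mathcal T$ by $\mathcal T\cup(-\mathcal T)$ removes the absolute value. The diagonal of $\sum_iB_i$ has expected Frobenius norm at most $C\sqrt{n\bar m}$.

The rest is the difference of the off-diagonal parts of two matrices $A^\top A$, where $A$ is $\bar m\times n$ with i.i.d. entries. Such an off-diagonal part equals $4\mathbb E_I[P_IA^\top AP_{I^c}]$. Here $I$ is a uniformly random subset of $[n]$, and $P_I$ is the coordinate projection.

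Condition on $I$ and $AP_I$. The process $X\mapsto\langle AP_{I^c},AP_IX\rangle$ is centered and sub-Gaussian with constant $C\|AP_I\|$. Now (T2) and the bound $\mathbb E\|A\|\le C(\sqrt{\bar m}+\sqrt n)$ from [18] prove (8).

*Splitting the product.* Write $u_i=\langle B_i,E\rangle$ and $v_i=\langle\tilde B_i,X\rangle$. Then
$$\big|[u_i+\xi_i]_\tau v_i-[u_i]_\tau[v_i]_\tau\big|\le\tau|\xi_i|+\tau(|v_i|-\tau)_+ .\tag{9}$$

*The clipped product.* By (4),
$$\big|\mathbb E[u_i]_\tau[v_i]_\tau-\langle E,X\rangle\big|\le Ce^{-c\tau}\le\delta/4 .$$
Note that $v_i=\langle B_i,X'\rangle$ for a matrix $X'\in C\mathcal K$. Symmetrize and use the identity $4ab=(a+b)^2-(a-b)^2$. Apply (T3) first to the square and then to the clipping. By (8), the expected uniform deviation of $\bar m^{-1}\sum_i[u_i]_\tau[v_i]_\tau$ from its mean is at most
$$C\tau\big(w(\mathcal E)+\sqrt{k\log n}\big)/\sqrt{\bar m}\le\delta/4 .$$
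The summands are bounded by $\tau^2$. By the bounded differences inequality, the uniform deviation exceeds $\delta/2$ with probability at most $\exp(-c\delta^2\bar m/\tau^4)$.

*The excess.* Sorting entries into blocks of size $k$ shows that $\mathcal K$ lies in twice the convex hull of the $k$-sparse unit matrices. Taking a $1/2$-net on each support gives $\mathcal K\subset\operatorname{conv}(4\mathcal N)$, where $\mathcal N$ lies in the unit ball and $\log|\mathcal N|\le Ck\log n$.

The average of $(|v_i|-\tau)_+$ is convex in $X$, so it suffices to bound it on $4\mathcal N$. There each summand has mean at most $Ce^{-c\tau}\le\delta/(8\tau)$ and sub-exponential norm at most $C$. By Bernstein's inequality and a union bound, all these averages are at most $\delta/(4\tau)$, except with probability $\exp(-c\delta^2\bar m/\tau^2)$. Combining these bounds with (9) proves the claim. ∎

## Appendix D. Proof of Lemma 2

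The norm bound follows from (3). Consider an admissible triple $(r,\Theta,M)$. The matrix $\Theta-\Theta_{[2k]}$ has $\ell_1$ norm at most $r\sqrt k$ and entries at most $r/\sqrt k$. Hence it lies in $r\mathcal K$.

Round the entries of $\Theta_{[2k]}$ to the nearest multiples of $1/(\kappa n)$, and call the result $\bar\Theta$. The rounding error lies in $\kappa^{-1}\mathcal K$. With $h=\max(r,1/\kappa)$, we get
$$D_1=\frac{M-\Theta}{r}\in\mathcal K,\qquad D_2=\frac{\Theta-\bar\Theta}{h}\in2\mathcal K,\qquad D_3=\frac{M-\bar\Theta}{h}\in3\mathcal K .$$
The pair $(\bar\Theta,h)$ takes at most $\exp(Ck\log(\kappa n))$ values. We claim that two elements $E,E'\in\mathcal E$ with the same pair satisfy
$$\|E-E'\|_F\le\sum_{j=1}^3\|D_j-D_j'\|_F .$$

If $h>1/\kappa$, then $r=r'=h$. The claim follows because inversion is $\kappa^2$-Lipschitz on $\mathcal C$.

If $h=1/\kappa$, write $E=\kappa^{-2}\Theta^{-1}D_1M^{-1}$ and change one factor at a time. This gives
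$$\|E-E'\|_F\le\|D_1-D_1'\|_F+\kappa\|\Theta-\Theta'\|_F+\kappa\|M-M'\|_F,$$
which is the claim.

By (T1), each class has width at most $Cw(\mathcal K)$, and their union has width at most $C\sqrt{k\log(\kappa n)}$. ∎

## Appendix E. Proof of Lemma 3

Write $E_t=W_t-\Sigma$, and let $\mathbb E_t$ denote expectation given everything before step $t$. Let $t_*$ be the first $t\le T$ with $\|E_t\|_F>2\rho$, or $T$ if there is none.

*A good candidate.* Let $\theta_j^*$ be $\Theta e_j$ rounded to $h\mathbb Z^n$. By (3), $\|\Theta-W_0^{-1}\|_F\le\rho$, so $\theta_j^*\in\mathcal N_j$. Let $F_t$ have columns $f_{t,j}(\theta_j^*)$.

For $t<t_*$, the columns of $W_t\Theta-I=E_t\Theta$ lie in the ball of radius $2\rho$. Projection is nonexpansive, so
$$\|F_t-E_t\Theta\|_F\le\kappa hn=:\omega=\frac{\rho}{300\kappa}.$$
Together with (6), this yields
$$\tfrac32\|F_t\|_F^2-2\langle F_t,E_t\rangle\le-\frac{\|E_t\|_F^2}{2\kappa}+12\rho\omega .\tag{10}$$

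*Regret in one column.* Fix $j$ and $t<t_*$, and abbreviate $f=f_{t,j}(\theta)$, $\bar f=\bar f_{t,j}$ and $x=x_{t,j}(\theta)$. Then $x=\gamma\langle f-\bar f,\ 2G^{(t)}e_j-f-\bar f\rangle$. Apply (5) with $U=(f-\bar f)e_j^\top$. For small $c_0$,
$$\mathbb E_tx=\gamma\big(\|\bar f\|_2^2-\|f\|_2^2+2\langle f-\bar f,E_te_j\rangle\big),\qquad \mathbb E_tx^2\le\frac\gamma2\|f-\bar f\|_2^2 .\tag{11}$$
Since $\bar f$ is the weighted mean of $f$, the weighted mean of $\mathbb E_tx$ equals that of $-\gamma\|f-\bar f\|_2^2$.

The identity $(1+x+x^2/2)(1-x+x^2/2)=1+x^4/4$ implies $e^{\pm\phi(x)}\le1\pm x+x^2/2$ for all real $x$. Write $x_u^*=x_{u,j}(\theta_j^*)$. It follows that both
$$\frac1{|\mathcal N_j|}\sum_{\theta\in\mathcal N_j}\exp\sum_{u<t}\phi(x_{u,j}(\theta))\qquad\text{and}\qquad\exp\sum_{u<t}\Big(\mathbb E_ux_u^*-\tfrac12\mathbb E_u(x_u^*)^2-\phi(x_u^*)\Big)$$
are nonnegative supermartingales when stopped at $t_*$. Both start at one.

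By the maximal inequality, all $2n$ of these processes stay below $2n^3$ with probability at least $1-n^{-2}$. On this event, keep only the term $\theta_j^*$ in the first process and multiply by the second. For all $j$ and $t\le t_*$, this gives
$$\sum_{u<t}\Big(\mathbb E_ux_u^*-\tfrac12\mathbb E_u(x_u^*)^2\Big)\le\Lambda .$$
Sum over $j$, insert (11), and use $\frac14\|F_u-\bar F_u\|_F^2\le\frac12\|F_u\|_F^2+\frac12\|\bar F_u\|_F^2$. The result is
$$\sum_{u<t}\Big(\tfrac12\|\bar F_u\|_F^2-2\langle\bar F_u,E_u\rangle\Big)\le\frac{n\Lambda}\gamma+\sum_{u<t}\Big(\tfrac32\|F_u\|_F^2-2\langle F_u,E_u\rangle\Big).\tag{12}$$

*Descent.* Since $\Sigma\in\mathcal W$ and $\beta\le1/2$,
$$\|E_{u+1}\|_F^2\le\|E_u\|_F^2+\beta\Big(\tfrac12\|\bar F_u\|_F^2-2\langle\bar F_u,E_u\rangle\Big).$$
Sum this inequality and apply (12) and (10). We have $\beta n\Lambda/\gamma=\rho^2$ and $\beta T\le25\kappa$. So for all $t\le t_*$,
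$$\|E_t\|_F^2+\frac\beta{2\kappa}\sum_{u<t}\|E_u\|_F^2\le\rho^2+\rho^2+12\beta T\rho\omega\le3\rho^2 .$$
Hence the error never exceeds $2\rho$, and $t_*=T$. By convexity, $\|\bar W-\Sigma\|_F^2\le6\kappa\rho^2/(\beta T)\le\rho^2/4$. ∎

## Appendix F. Proof of Lemma 4

Take the cube-connected cycles on $\{0,1\}^\ell\times\mathbb Z_\ell$. An edge either moves the cursor in $\mathbb Z_\ell$ by one step or flips the bit at the cursor. This is a 3-regular Cayley graph of $\mathbb Z_2\wr\mathbb Z_\ell$ with diameter at most $3\ell$.

For each generator $g$ and each function $f$, we have $\|f-f(\cdot\,g)\|_2^2\le2f^\top Lf$. For $f\perp\mathbf 1$, average over all group elements and use the triangle inequality:
$$2\|f\|_2^2=\frac1s\sum_g\|f-f(\cdot\,g)\|_2^2\le18\ell^2f^\top Lf .$$
So the spectral gap of $L$ is at least $1/(9\ell^2)$. Now
$$Q=\int_0^\infty e^{-u/s}\big(e^{-uL}-\mathbf 1\mathbf 1^\top/s\big)\,du .$$
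The matrix $e^{-uL}$ is stochastic, so each row of the integrand has $\ell_1$ norm at most $\min(2,\sqrt s\,e^{-u/(9\ell^2)})$. Integrating gives $C\ell^2\log s\le b$. The diagonal of $Q$ is constant by vertex transitivity.

To prove (7), reveal $\pi(1),\pi(2),\dots$ in order, and put $X_p=\sum_{q<p}|Q_{pq}||Q_{\pi(p)\pi(q)}|$. Then $0\le X_p\le b^2$. Since $\pi(p)$ is uniform over $s-p+1$ values, the conditional mean of $X_p$ is at most $b^2/(s-p+1)$. Using $e^x\le1+2x$ on $[0,1]$, the expectation in (7) is at most
$$\prod_{p=1}^s\Big(1+\frac{2\mu^2b^2}{s-p+1}\Big)\le\exp\big(2\mu^2b^2(1+\log s)\big).\qquad∎$$

## Appendix G. Proof of Theorem 4

We hide a change among low-variance coordinates behind a change among high-variance coordinates. The second change barely affects $\Theta$.

*A Gram matrix bound.* Fix $V\subset[n]$ of size $v=\lceil C'\sqrt m\log n\rceil\le n/2$, where $C'$ is large. Let $H$ have rows $b_i=(a_{ip}a_{iq})_{p<q,\ p,q\in V}$, and let $\Gamma=HH^\top$. With probability at least $1-1/n$, the following hold for every $i$.

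- We have $\sum_{p\in V}a_{ip}^2\ge v/2$ and $\max_{p\in V}a_{ip}^2\le v/4$. Hence $\|b_i\|_2^2\ge v^2/16$.
- The projection of $b_i$ on the span of the other rows has squared norm at most $Cm\log^2n\le v^2/32$. To see this, condition on those rows and apply Hanson–Wright to each vector of an orthonormal basis of their span.

The squared distance from $b_i$ to that span equals $1/(\Gamma^{-1})_{ii}$. Thus
$$\operatorname{Tr}\Gamma^{-1}\le32m/v^2 .\tag{13}$$

*The family of matrices.* Fix a set $\Omega$ of $k'=\lfloor k/4\rfloor$ pairs of distinct indices outside $V$. For $x\in\mathbb R^{\Omega}$ and $z\in\mathbb R^{\binom v2}$, let $X$ and $Z$ be the corresponding symmetric matrices with zero diagonal. With $t=(\kappa n)^{-20}$, put
$$\Sigma=(2I+tX)\oplus\big(\tfrac\kappa2I+tZ\big),$$
where the second block is indexed by $V$.

If $\|x\|_2,\|z\|_2\le n$, then $\Theta\in\mathcal C$, and the Neumann series gives
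$$\Theta=\big(\tfrac12I-\tfrac t4X\big)\oplus\big(\tfrac2\kappa I-\tfrac{4t}{\kappa^2}Z\big)+R,\qquad\|R\|_1\le Ct^2n^3 .$$
Since $n+2k'\le k$, it follows that
$$\zeta_k(\Theta)\le\frac{t(8v\|z\|_2+1)}{\kappa^2\sqrt k},\qquad \|\Theta_\Omega+tx/4\|_2\le t/8 .\tag{14}$$
The measurements equal a known vector plus $2t(H'x+Hz)$. Here $H'$ is the analogue of $H$ for $\Omega$. It is independent of $H$, and its columns are isotropic.

*(a)* Take $x=e_1$ and $z=-H^\top\Gamma^{-1}H'x$. Then $\mathbb E[\|z\|_2^2\mid H]=\operatorname{Tr}\Gamma^{-1}$. By (13) and Markov's inequality, $v\|z\|_2\le C\sqrt m$ with probability at least $0.9$.

The measurements coincide with those for $x=z=0$, where $\Theta$ is diagonal and the decoder must be exact. By (14), its error at $(x,z)$ is at least $t/8$, while $\zeta_k(\Theta)\le Ct\sqrt m/(\kappa^2\sqrt k)$. This violates the guarantee when $m\le c\kappa^4k/C_1^2$.

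*(b)* Draw $x$ and $z$ with independent standard normal entries. Given the sensing vectors and measurements, $x$ is Gaussian with covariance $(I+H'^\top\Gamma^{-1}H')^{-1}$.

Given $H$, the trace of $H'^\top\Gamma^{-1}H'$ has mean $k'\operatorname{Tr}\Gamma^{-1}$, which is $o(k')$ under (13). So with probability $1-o(1)$, at least $k'/2$ eigenvalues of the posterior covariance are at least $1/2$. Every estimate of $x$ then has error at least $c\sqrt k$ with probability $1-o(1)$.

Also $\|x\|_2\le n$ and $\|z\|_2\le v$ with probability $1-o(1)$. On these events, (14) gives
$$\|\hat\Theta-\Theta\|_F\ge ct\sqrt k,\qquad \zeta_k(\Theta)\le\epsilon:=\frac{9tv^2}{\kappa^2\sqrt k}.$$
The first quantity exceeds $C_1\epsilon$ when $m\le c\kappa^2k/(C_1\log^2n)$. Averaging over $(x,z)$ gives a fixed admissible matrix on which the decoder fails with probability at least $1/2$. ∎

## Appendix H. Proof of Proposition 1

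Put $\epsilon'=\epsilon/7$. Group the $k$-sparse members of $\mathcal C$ by rounding their entries to multiples of $\epsilon'/(\kappa^2n)$, and invert one member of each group. By (3), this gives an $\epsilon'$-net $\mathcal N$ of the possible covariances, with $\log|\mathcal N|\le Ck(J+\log(\kappa n))$.

For distinct $W,W'\in\mathcal N$, let $U=(W-W')/\|W-W'\|_F$. Estimate $\langle W-\Sigma,U\rangle$ by a median of means of $\langle G_i(W),U\rangle$. By (5) and (T5), with probability at least $1-1/n$, every estimate has error at most $\frac14\|W-\Sigma\|_F+\epsilon'$.

Score $W$ by its largest estimate over $W'$, and return a matrix of least score. A net point $W^*$ within $\epsilon'$ of $\Sigma$ has score at most $\frac94\epsilon'$. Taking $W'=W^*$ shows that any other $W$ has score at least $\frac34\|W-\Sigma\|_F-3\epsilon'$. The output is therefore within $7\epsilon'=\epsilon$ of $\Sigma$. ∎
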